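\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}

\title{Self Rational Maps of Hyperk\"ahler Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a hyperk\"ahler fourfold of $K3^{[2]}$ or Kummer type and Picard rank one has a self rational map of degree at least two that is resolved by one smooth blowup, then it is the variety of lines of a cubic fourfold and the map has the numerical invariants of Voisin's map.
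\end{abstract}

\maketitle

\section{Introduction}

Call a dominant self rational map $\phi: X\dashrightarrow X$ of a smooth projective variety \emph{special} if it becomes regular after blowing up one smooth connected subvariety $I\subset X$. Our main result finds the hyperk\"ahler fourfolds of Picard rank one that can carry such a map.

\begin{thm}\label{THM1}
Let $X$ be a projective hyperk\"ahler fourfold of $K3^{[2]}$ or generalized Kummer type with $\Pic(X)=\BZ H$ and $H$ ample. Suppose that $X$ has a special self rational map $\phi$ with $\deg\phi>1$. Then $X$ is the variety of lines of a smooth cubic fourfold, $H$ is the Pl\"ucker class and
\begin{equation}\label{E1}
\deg\phi=16,\qquad \phi^*H=7H.
\end{equation}
The center $I$ is a surface with $H^2\cdot I=315$, $I^2=1125$ and $K_I\equiv 3H$.
\end{thm}

No bound is assumed on the degree of $\phi$ or of $H$.

The question comes from $K3$ surfaces. Xi Chen's preprint \cite{Ch1} asserts that a very general projective $K3$ surface has no self rational map of degree greater than one, and conjectures the same for a very general quintic threefold. Calabi--Yau complete intersections are taken up in \cite{Ch2}. The $K3$ statement is nevertheless posed as an open problem in \cite{JS}, and we make no use of \cite{Ch1, Ch2}. Numerical restrictions on hypothetical maps were found by Dedieu \cite{D} for $K3$ surfaces and by N. Chen and Stapleton \cite{C-S} for hypersurfaces.

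For the four-dimensional analogues of $K3$ surfaces, self rational maps do occur, even in Picard rank one. The two standard examples are these.
\begin{itemize}
\item A Lagrangian fibration on a projective $X$ gives self rational maps by multiplication along the fibers. Such an $X$ has Picard rank at least two.
\item Let $X$ be the variety of lines of a cubic fourfold. A unique plane is tangent to the cubic along a general line, and it meets the cubic in one further line. This defines Voisin's map \cite{V}, which has degree $16$. Amerik and Voisin \cite{A-V} used it to prove potential density of rational points on many such $X$ of Picard rank one.
\end{itemize}
For a general cubic, Voisin's map is special. Its center is the surface of lines of the second type, and its invariants are those of Theorem \ref{THM1}; see \cite{A} and \cite[Ch.~6]{H}. So we obtain the following.

\begin{cor}
Among the locally complete families of polarized hyperk\"ahler fourfolds of $K3^{[2]}$ or generalized Kummer type, exactly one has a special self rational map of degree greater than one on its very general member. It is the Beauville--Donagi family \cite{B-D} of varieties of lines.
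\end{cor}

The same method gives a case of Chen's conjecture.

\begin{thm}\label{THM2}
Let $X\subset\PP^4$ be a smooth quintic threefold containing only finitely many lines. Then $X$ has no special self rational map of degree greater than one such that the induced map $E\to X$ on the exceptional divisor is an immersion along a general fiber of $E\to I$.
\end{thm}

These results fall short of the full problem, which concerns maps with arbitrary indeterminacy. We do not settle it for $K3$ surfaces, quintic threefolds or hyperk\"ahler fourfolds. Being special is a real restriction: by \eqref{E1}, the higher iterates of Voisin's map are not special. We also do not prove that the map in Theorem \ref{THM1} is Voisin's map, only that it has the same invariants.

Our approach follows the classification of Cremona transformations with smooth base locus \cite{C-K, E-SB} and Dedieu's computations \cite{D}. We resolve $\phi$ as
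\begin{equation}\label{E2}
\xymatrix{
Y \ar[r]^\varphi\ar[d]_f & X\\
X\ar@{-->}[ur]_\phi
}
\end{equation}
and compare the Chern characters of $\varphi^*T_X$ and $f^*T_X$. Since $K_X$ is trivial, these bundles agree away from the exceptional divisor $E$. Their difference depends on one unknown divisor $\Sigma\subset E$, which records the cusps of the rational curves sweeping out $\varphi(E)$. The main step is to show that $\Sigma=0$. For this we combine the symplectic form, which gives a quadratic relation for $\Sigma$, with the positivity of $\ch_4(X)$. The remaining equations then force the rational curves to have Beauville--Bogomolov square less than two, and only one lattice survives.

\medskip\noindent{\bf Conventions.}
We work over $\BC$, and cohomology has rational coefficients unless stated otherwise. A line bundle and its first Chern class have the same name. Pullbacks under $f$ and under $E\to I$ are usually omitted from the notation.

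\section{Hyperk\"ahler Fourfolds and Resolution of Indeterminacy}

\subsection{Intersection numbers}\label{SS1}

Let $X$ be as in Theorem \ref{THM1}, with symplectic form $\sigma$, Beauville--Bogomolov form $q$ and $b=b_2(X)$. Let $\fq\in H^4(X)$ be the class dual to $q$. That is, $\fq=\sum\gamma_j^2/q(\gamma_j)$ for any orthogonal basis $\{\gamma_j\}$ of $H^2(X)$. The map $\operatorname{Sym}^2H^2(X)\to H^4(X)$ is injective. Fujiki's relation and its polarizations give
\begin{equation}\label{E3}
\int_X\gamma^4=3c\,q(\gamma)^2,\quad
\int_X\fq\,\gamma^2=c(b+2)\,q(\gamma),\quad
\int_X\fq^2=c\,b(b+2)
\end{equation}
for $\gamma\in H^2(X)$, and $\int_X\gamma_1^2\gamma_2^2=c\,q(\gamma_1)q(\gamma_2)$ for $\gamma_1\perp\gamma_2$. For both deformation types we have
\begin{equation}\label{E4}
c_2(X)=\alpha\,\fq .
\end{equation}
The constants are as follows \cite{OG, H-T}.
\[
\begin{array}{c|c|c|c|c|c|c|c}
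 & H^2(X,\BZ) & b & c & \alpha & c_2^2 & c_4 & \ch_4\\ \hline
K3^{[2]} & U^3\oplus E_8(-1)^2\oplus\langle-2\rangle & 23 & 1 & 6/5 & 828 & 324 & 15\\
\text{Kummer} & U^3\oplus\langle-6\rangle & 7 & 3 & 2 & 756 & 108 & 45
\end{array}
\]
Here $\ch_4=(c_2^2-2c_4)/12$.

We also need the following fact. If $X$ is of $K3^{[2]}$ type, $\Pic(X)=\BZ H$ with $H$ ample, $q(H)=6$ and $q(H,H^2(X,\BZ))=2\BZ$, then $(X,H)$ is the variety of lines of a smooth cubic fourfold with its Pl\"ucker polarization. This follows from \cite{B-D}, the global Torelli theorem and the description by Laza and Looijenga of the periods of smooth cubics; see \cite{D-M}.

\subsection{The action on $H^2$}

Let $\phi$ be special of degree $d>1$. In \eqref{E2}, let $f$ be the blowup along $I$, with exceptional divisor $i:E\hookrightarrow Y$. A dominant regular self map of $X$ is \'etale because $K_X$ is trivial, and hence is an isomorphism because $X$ is simply connected. So $\phi$ is not regular. Thus $I$ has codimension at least two and $\varphi$ does not contract the fibers of $E/I$. Therefore
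\begin{equation}\label{E5}
L=\varphi^*H=lH-mE
\end{equation}
with positive integers $l$ and $m$. Put $k=q(H)$ and $T=H^\perp\subset H^2(X)$.

\begin{lem}\label{LEM1}
We have $d=\mu^2$ for an integer $\mu\ge2$. There is an automorphism $\vartheta$ of $T$ such that $\varphi^*\gamma=f^*(\vartheta\gamma)$ and $q(\vartheta\gamma)=\mu\, q(\gamma)$ for all $\gamma\in T$.
\end{lem}

\begin{proof}
We have $H^2(Y)=T\oplus\BQ H\oplus\BQ E$. The polarizable Hodge structure $T$ contains no nonzero Hodge class, so $\varphi^*$ maps it injectively into the first summand. This defines $\vartheta$. By \eqref{E3}, $q(\vartheta\gamma)^2=d\,q(\gamma)^2$ for all $\gamma\in T$. Hence $q\circ\vartheta=\mu q$ with $\mu$ rational and $\mu^2=d$. Since $\vartheta\sigma$ is a nonzero multiple of $\sigma$, evaluating on $\sigma+\bar\sigma$ shows that $\mu>0$.
\end{proof}

We will use the abbreviations
\begin{equation}\label{E6}
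u=\mu-1,\qquad \nu=l^2-\mu,\qquad s=\frac{m^2}{k},\qquad x=\alpha s .
\end{equation}
Thus $u$ is a positive integer. The number $s$ has the following meaning.

\begin{lem}\label{LEM2}
The class $\ell=mH/k$ lies in the dual lattice of $H^2(X,\BZ)$, and $q(\ell)=s$.
\end{lem}

\begin{proof}
Let $F$ be a line in a fiber of $E/I$. The integral $1$-cycle $\varphi_*F$ has degree $m$ on $H$, and it pairs to zero with $T$ by Lemma \ref{LEM1}. So it defines the linear form $q(\ell,\cdot)$.
\end{proof}

\subsection{The dimension of $I$}

By Lemma \ref{LEM1}, $\varphi^*$ multiplies the class $\fq-H^2/k\in\operatorname{Sym}^2T$ by $\mu$. Together with \eqref{E4}, this gives
\begin{equation}\label{E7}
\varphi^*c_2(X)-f^*c_2(X)=\alpha\Big(u\,\fq+\frac{L^2-\mu H^2}{k}\Big).
\end{equation}

\begin{prop}\label{PROP1}
The center $I$ is a surface.
\end{prop}

\begin{proof}
Both $\varphi^*\sigma$ and $f^*\sigma$ generate $H^0(\Omega_Y^2)$. So $\varphi$ is \'etale outside $E$, and the left side of \eqref{E7} is supported on $E$. If $\dim I\le1$, applying $f_*$ gives $u\,\fq+\nu H^2/k=0$. This is impossible, since $u>0$ and the classes $\fq$ and $H^2$ are linearly independent.
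\end{proof}

\section{The Differential Along the Exceptional Divisor}\label{SEC3}

Let $N$ be the normal bundle of $I$ and put $K=c_1(N)=K_I$. On $E$ we set
\begin{equation}\label{E8}
\eta=\frac K2-E|_E .
\end{equation}
Then $\eta$ has degree one on the fibers of $E/I$, and
\begin{equation}\label{E9}
H^*(E)=H^*(I)\oplus\eta H^*(I),\qquad \eta^2=\frac{K^2}{4}-c_2(N),\qquad T_{E/I}=2\eta .
\end{equation}

The Jacobians of $f$ and $\varphi$ both have divisor $E$, which is smooth and reduced. So $df$ and $d\varphi$ have corank exactly one at every point of $E$. This gives exact sequences
\begin{equation}\label{E10}
\begin{split}
0\to T_Y\to f^*T_X\to i_*Q\to0,\\
0\to T_Y\to \varphi^*T_X\to i_*M\to0,
\end{split}
\end{equation}
where $Q$ and $M$ are line bundles on $E$. Explicitly, $Q=N/\CO_E(E)$ has class $\eta+K/2$. Restricting \eqref{E10} to $E$, we see that the kernels of $df$ and $d\varphi$ on $T_Y|_E$ are the line subbundles
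\[
T_{E/I}\cong Q(-E)\qquad\text{and}\qquad \kappa\cong M(-E).
\]
We put
\begin{equation}\label{E11}
\delta=Q-M=T_{E/I}-\kappa\in H^2(E).
\end{equation}

So far this section has used only that $K_X$ is trivial and that $I$ has codimension two. The symplectic form enters in the next lemma.

\begin{lem}\label{LEM3}
There is an effective divisor $\Sigma$ on $E$ such that
\begin{equation}\label{E12}
\delta=3\eta+\frac K2+\Sigma\qquad\text{and}\qquad \delta\cdot\Sigma=0\ \text{ in } H^4(E).
\end{equation}
\end{lem}

\begin{proof}
The form $\sigma$ identifies $M^\vee\subset\varphi^*\Omega_X|_E$ with the line subbundle of $\varphi^*T_X|_E$ orthogonal to the image of $d\varphi$. Write $\varphi^*\sigma=\lambda f^*\sigma$. For $v\in T_{E/I}$ and $w\in T_Y$ at a point of $E$, we have
\[
\sigma(d\varphi(v),d\varphi(w))=\lambda\,\sigma(df(v),df(w))=0 .
\]
So $d\varphi$ induces a map of line bundles $T_{E/I}\to M^\vee$. It is nonzero because $m>0$. Let $\Sigma$ be its zero divisor. Then $\Sigma=-M-2\eta$, which gives the first formula.

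On the support of $\Sigma$, the subbundle $T_{E/I}$ is killed by $d\varphi$ and therefore coincides with $\kappa$. By \eqref{E11}, $\delta$ restricts to zero on every reduced component of $\Sigma$. This gives the second formula.
\end{proof}

\begin{cor}\label{COR1}
Let $a\ge0$ be the degree of $\Sigma$ on the fibers of $E/I$, and put $\varepsilon=K/(6+4a)$. Then
\begin{equation}\label{E13}
\Sigma=a(\eta-\varepsilon)\qquad\text{and}\qquad\delta=(3+a)(\eta+\varepsilon).
\end{equation}
\end{cor}

\begin{proof}
Write $\Sigma=a\eta+\rho$ with $\rho\in H^2(I)$. In the decomposition \eqref{E9}, the coefficient of $\eta$ in $\delta\cdot\Sigma$ is $(3+2a)\rho+aK/2$. It vanishes, so $\rho=-a\varepsilon$. The formula for $\delta$ follows from \eqref{E12}.
\end{proof}

\section{The Pullback $\varphi^*T_X$}

By \eqref{E10} and Grothendieck--Riemann--Roch for $i$,
\begin{equation}\label{E14}
\varphi^*\ch(X)-f^*\ch(X)
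=i_*\Big(\big(e^{M-E/2}-e^{Q-E/2}\big)\Big(1+\frac{E^2}{24}+\cdots\Big)\Big).
\end{equation}
We use the terms of codimension two and four.

\subsection{The class of $I$}

Since $\ch_2(X)=-c_2(X)$, the codimension two term of \eqref{E14} is
\begin{equation}\label{E15}
\varphi^*c_2(X)-f^*c_2(X)=i_*\delta .
\end{equation}

\begin{prop}\label{PROP2}
We have
\begin{equation}\label{E16}
(3+a+x)\,[I]=\alpha\Big(u\,\fq+\frac{\nu H^2}{k}\Big)\quad\text{in } H^4(X)
\end{equation}
and
\begin{equation}\label{E17}
\Big(1+x+\frac a2+\frac{a}{6+4a}\Big)K=\frac{2xl}{m}\,H\quad\text{in } H^2(I).
\end{equation}
In particular, $K^2>0$ on $I$.
\end{prop}

\begin{proof}
Since $E|_E=K-Q$, we have
\[
L^2-l^2H^2=-mE\,(L+lH)=-m\,i_*\big(2lH+m(Q-K)\big).
\]
So \eqref{E7} and \eqref{E15} give
\begin{equation}\label{E18}
i_*\Big(\delta+x(Q-K)+\frac{2xl}{m}H\Big)=\alpha f^*\Big(u\,\fq+\frac{\nu H^2}{k}\Big).
\end{equation}
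By \eqref{E13}, $\delta=(3+a)Q-(1+a/2)K-a\varepsilon$. The cohomology of the blowup decomposes as $H^4(Y)=f^*H^4(X)\oplus i_*H^2(I)$, and $i_*Q=f^*[I]$. The two components of \eqref{E18} are \eqref{E16} and \eqref{E17}.
\end{proof}

\subsection{The case $a>0$}

\begin{prop}\label{PROP3}
We have $a=0$.
\end{prop}

\begin{proof}
By \eqref{E8}, \eqref{E11} and \eqref{E12},
\[
Q-\frac E2=\frac{\delta-\Sigma}{2}\qquad\text{and}\qquad M-\frac E2=-\frac{\delta+\Sigma}{2}
\]
on $E$. Hence the codimension four term of \eqref{E14} is
\begin{equation}\label{E19}
24(d-1)\int_X\ch_4(X)=-\int_E\delta\,(\delta^2+3\Sigma^2+E^2).
\end{equation}
The left side is positive by the table in \ref{SS1}.

Suppose that $a>0$. Then $\delta\cdot\Sigma=0$ and \eqref{E13} imply that $\delta\eta=\delta\varepsilon$. So we may replace $\eta$ by $\varepsilon$ inside the parentheses in \eqref{E19}. This turns $\delta$, $\Sigma$ and $E$ into $2(3+a)\varepsilon$, $0$ and $2(1+a)\varepsilon$, respectively. The right side of \eqref{E19} becomes
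\[
-4(3+a)\big((3+a)^2+(1+a)^2\big)\int_I\varepsilon^2 .
\]
It is negative by Proposition \ref{PROP2}, a contradiction.
\end{proof}

\subsection{The case $a=0$}

Put $r=(b+2)/3$.

\begin{prop}\label{PROP4}
We have $\nu=rxu$ and
\begin{equation}\label{E20}
u\,\big(r(3-x)-5-x\big)=2(3+x).
\end{equation}
\end{prop}

\begin{proof}
For $\gamma_0\in T$ we have $\int_Y L^2(\varphi^*\gamma_0)^2=dck\,q(\gamma_0)$. By Lemma \ref{LEM1}, this says that $\int_YL^2\gamma^2=\mu ck\,q(\gamma)$ for all $\gamma\in T$. Since $f_*L^2=l^2H^2-m^2[I]$, it follows that
\[
m^2\int_I\gamma^2=\nu ck\,q(\gamma).
\]
On the other hand, \eqref{E3} and \eqref{E16} give
\[
(3+x)\int_I\gamma^2=\alpha c\,(3ru+\nu)\,q(\gamma).
\]
So $x(3ru+\nu)=(3+x)\nu$, that is, $\nu=rxu$.

Now \eqref{E3}, \eqref{E16} and \eqref{E17} give
\begin{equation}\label{E21}
\begin{split}
m^2\,(H^2\cdot I)&=3ck^2\nu\,\frac{1+x}{3+x},\\
m^4\,I^2&=3ck^2\nu\,\frac{xu\,\big(r(3+2x+x^2)-2\big)}{(3+x)^2},\\
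mK&=\frac{2x}{1+x}\,lH.
\end{split}
\end{equation}
By \eqref{E8} and \eqref{E9}, the intersection numbers on $Y$ are
\[
H^3E=0,\quad H^2E^2=-H^2\cdot I,\quad HE^3=-H\cdot K,\quad E^4=I^2-K^2,
\]
where $H\cdot K$ and $K^2$ are computed on $I$. Expanding $L^4=(lH-mE)^4$ and using the last line of \eqref{E21}, we get
\[
L^4=3ck^2l^4-l^2m^2(H^2\cdot I)\Big(2+\frac{4}{(1+x)^2}\Big)+m^4I^2 .
\]
But $L^4=3ck^2\mu^2$ and $l^4-\mu^2=\nu(2\mu+\nu)$. Substituting \eqref{E21} and dividing by $3ck^2\nu>0$ yields
\[
2\mu+\nu=(\mu+\nu)\Big(2-\frac{4x}{(1+x)(3+x)}\Big)
-\frac{xu\,\big(r(3+2x+x^2)-2\big)}{(3+x)^2}.
\]
With $\mu=1+u$ and $\nu=rxu$, this simplifies to
\[
2(3+x)(1+u+rxu)=u(1+x)\big(r(3+2x)+1\big),
\]
which is \eqref{E20}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Recall that $u$ is a positive integer and $s>0$.

\medskip
\noindent\underline{Case $X$ of Kummer type}. Here $r=3$ and $x=2s$, so \eqref{E20} reads
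\[
u\,(2-4s)=3+2s .
\]
Thus $s<1/2$. By Lemma \ref{LEM2}, $s\in\frac16\BZ$, so $s=1/6$ or $s=1/3$. These values give $u=5/2$ and $u=11/2$. Hence this case does not occur.

\medskip
\noindent\underline{Case $X$ of $K3^{[2]}$ type}. Here $r=25/3$ and $x=6s/5$, so \eqref{E20} reads
\[
u\,(50-28s)=15+6s .
\]
Thus $s<25/14<2$. Every vector in the dual lattice of $H^2(X,\BZ)$ has square in $2\BZ$ or in $2\BZ-\frac12$. So $s=3/2$ by Lemma \ref{LEM2}. It follows that $u=3$, $\mu=4$ and $d=16$.

The class $2\ell$ is integral, has square $6$ and is a positive multiple of $H$. Since $6$ is squarefree, $H=2\ell$. So $k=6$, $m=3$ and $q(H,H^2(X,\BZ))=2\BZ$. By \ref{SS1}, $(X,H)$ is the variety of lines of a smooth cubic fourfold.

Finally, $x=9/5$, $\nu=45$ and $l^2=49$. Now \eqref{E21} gives $H^2\cdot I=315$, $I^2=1125$ and $K\equiv3H$.
\end{proof}

\begin{rem}
We used \eqref{E19} only to exclude $a>0$, so it provides an independent check of the solution. For $a=0$ its right side is $30I^2-10K^2=33750-28350=5400$. Its left side is $24\cdot15\cdot15=5400$.
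\end{rem}

\section{Quintic Threefolds}

\begin{proof}[Proof of Theorem \ref{THM2}]
Suppose that such a map exists, of degree $d>1$. Let $H$ be the hyperplane class, so that
\[
H^3=5,\qquad c_2(X)=10H^2,\qquad \int_X\ch_3(X)=-100 .
\]
We keep the notation \eqref{E2} and \eqref{E5}; again $l,m>0$. Write $L^2H=5p$. Then $p$ is an integer, because $\varphi_*f^*H=pH$. Since $L$ and $H$ are nef on $Y$, the Hodge index theorem gives $(LH^2)(L^3)\le(L^2H)^2$, that is,
\begin{equation}\label{E22}
ld\le p^2 .
\end{equation}

The class $\varphi^*c_2(X)-f^*c_2(X)=10(L^2-H^2)$ is supported on $E$. If $I$ is a point, intersecting this class with $H$ gives $p=1$, contrary to \eqref{E22}. So $I$ is a curve. Put $h=H\cdot I$ and $e=\deg K_I$, and let $F$ be a fiber of $E/I$.

The formulas \eqref{E8}--\eqref{E11}, \eqref{E14} and \eqref{E15} remain valid, with $K=eF$ and $\eta^2=0$. We have $L|_E=m\eta+\beta F$, where
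\begin{equation}\label{E23}
\beta=lh-\frac{me}{2}.
\end{equation}
Hence $L^2E=2m\beta$. Computing $L^2H$ and $L^3=lL^2H-mL^2E$, we obtain
\begin{equation}\label{E24}
5p=5l^2-m^2h\qquad\text{and}\qquad 5d=5lp-2m^2\beta .
\end{equation}

By hypothesis, the projection of $\kappa$ to the normal bundle $\CO_E(E)$ vanishes nowhere on a general fiber. So $\kappa=E-nF$ for some integer $n$. Therefore
\[
M=2E-nF\qquad\text{and}\qquad \delta=3\eta+\Big(n-\frac e2\Big)F .
\]
Intersecting \eqref{E15} with $H$ and with $E$, and taking the codimension three term of \eqref{E14}, we get
\begin{equation}\label{E25}
3h=50(p-1),\qquad 2e-n=20m\beta,\qquad 3(e-n)=200(d-1).
\end{equation}
The first equation shows that $p\ge4$. The other two give $e=20m\beta-200(d-1)/3$, so \eqref{E23} becomes
\begin{equation}\label{E26}
(1+10m^2)\,\beta=lh+\frac{100}{3}\,m(d-1).
\end{equation}
In particular, $\beta>0$. By \eqref{E24}, \eqref{E25} and \eqref{E26},
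\[
25(lp-d)=10m^2\beta<\frac{50}{3}\,lp+\frac{100}{3}\,md .
\]
Thus $lp<(4m+3)d$, and then $l^2<(4m+3)p$ by \eqref{E22}. On the other hand, since $p\ge4$,
\[
l^2=p+\frac{10}{3}m^2(p-1)\ge\Big(1+\frac52m^2\Big)p .
\]
So $5m^2<8m+4$, which forces $m=1$.

Hence $\varphi$ maps the fibers of $E/I$ to lines. Since $L^2E=2\beta>0$, these lines sweep out a surface. This contradicts the finiteness of the set of lines on $X$.
\end{proof}

\end{document}
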